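\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,left=35mm,right=35mm,top=34mm,bottom=40mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Crm}{\mathrm{C}}
\newcommand{\Nrm}{\mathrm{N}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Dscr}{\mathscr{D}}
\newcommand{\Mbf}{\mathbf{M}}
\newcommand{\Nbf}{\mathbf{N}}
\newcommand{\Fbf}{\mathbf{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dpr}[1]{\bigl\langle #1 \bigr\rangle}
\newcommand{\weaksto}{\overset{*}{\rightharpoonup}}
\DeclareMathOperator{\Lip}{Lip}

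\title[Lipschitz transport of currents by duality]{A duality proof of
well-posedness for the Lipschitz transport of currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bonicatto, Del Nin and Rindler that,
for a bounded Lipschitz vector field $b$, the geometric transport equation
\[
\frac{\dd}{\dd t}T_t+\Lcal_b T_t=0
\]
has exactly one solution in normal $k$-currents for each normal initial datum,
namely the pushforward of the datum under the flow. We test the equation with
forms pulled back by the flow of a mollified field. Since pullbacks commute
with the exterior derivative, the error is controlled by the uniform distance
between the two fields. The proof uses no decomposability bundle, no
space-time currents, and no differentiability theorem for Lipschitz maps. It
also applies to time-dependent fields.
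\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary proof of well-posedness for the geometric
transport equation
\begin{equation}\label{eq:GTE}\tag{GTE}
\frac{\dd}{\dd t}T_t+\Lcal_b T_t=0 .
\end{equation}
The unknown is a path of normal $k$-currents $T_t$ in $\R^d$, where
$0\le k\le d$. The vector field $b\colon\R^d\to\R^d$ is given, and it acts on
currents through the Lie derivative
\[
\Lcal_b T:=-b\wedge\partial T-\partial(b\wedge T).
\]
The equation includes the continuity equation ($k=0$), the scalar transport
equation ($k=d$), and the advection of dislocation lines and magnetic fields
($k=1$); see~\cite{BDR,DFLM}.

We use the notion of solution from~\cite{BDRLip}. A family
$(T_t)_{t\in(0,1)}$ of normal $k$-currents is a weak solution
of~\eqref{eq:GTE} if
\begin{equation}\label{eq:integrability}
\int_0^1 \Mbf(T_t)+\Mbf(\partial T_t)\;\dd t<\infty
\end{equation}
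and, for all $\psi\in\Crm^1_c((0,1))$ and $\omega\in\Dscr^k(\R^d)$,
\begin{equation}\label{eq:weak}
\int_0^1\dpr{T_t,\omega}\,\psi'(t)\;\dd t
=\int_0^1\dpr{\Lcal_bT_t,\omega}\,\psi(t)\;\dd t .
\end{equation}
A solution of the initial-value problem
\begin{equation}\label{eq:IVP}
\left\{\begin{aligned}
\frac{\dd}{\dd t}T_t+\Lcal_bT_t&=0,\qquad t\in(0,1),\\
T_0&=\overline T
\end{aligned}\right.
\end{equation}
is a weak solution, taken in its weakly$^*$-continuous representative, such
that $T_t\weaksto\overline T$ as $t\to0$.

Bonicatto, Del Nin and Rindler solved~\eqref{eq:IVP} for smooth fields
in~\cite[Theorem~3.6]{BDR}, and then for Lipschitz fields
in~\cite[Theorem~1.1]{BDRLip}. The second result is the one we reprove.

\begin{theorem}[Bonicatto--Del Nin--Rindler]\label{thm:main}
Suppose that $b\colon\R^d\to\R^d$ is bounded and Lipschitz, and denote its
flow by $\Phi_t$. For every $\overline T\in\Nrm_k(\R^d)$,
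problem~\eqref{eq:IVP} has exactly one solution
$(T_t)_{t\in(0,1)}\subset\Nrm_k(\R^d)$, namely
\[
T_t=(\Phi_t)_*\overline T .
\]
If $\overline T$ is integral, then every $T_t$ is integral.
\end{theorem}

The substance of the theorem is uniqueness. In~\cite{BDRLip}, a boundaryless
solution is assembled into a normal current in space-time, which is then
straightened by the inverse flow. To compute the straightened current one has
to differentiate a Lipschitz map almost everywhere with respect to a possibly
singular measure. This is done with the decomposability bundle of Alberti and
Marchese~\cite{AM} and their pointwise pushforward formula. The extension to
time-dependent fields by Bonicatto and Del Nin~\cite{BD} relies on the same
theory. We know of no earlier proof for general $k$ that avoids it.

Our proof follows Holmgren's classical duality method. Let $b^\eps$ be a
mollification of $b$, with flow $\Phi^\eps$. Testing an arbitrary solution
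with the smooth forms $\omega_t=(\Phi^\eps_{s-t})^*\omega$ gives
\begin{equation}\label{eq:key}
\dpr{T_s-(\Phi^\eps_s)_*\overline T,\omega}
=\int_0^s\dpr{\Lcal_{b^\eps-b}\,T_t,\omega_t}\;\dd t .
\end{equation}
For $k\ge1$ the gradient of $\omega_t$ contains second derivatives of
$\Phi^\eps$. These can be of order $1/\eps$, which seems to cancel the gain
$\|b^\eps-b\|_\infty=O(\eps)$. However, since $T_t$ is normal, the right-hand
side of~\eqref{eq:key} can be estimated using only $\omega_t$ and
$d\omega_t=(\Phi^\eps_{s-t})^*d\omega$. Both contain only first derivatives of
the flow, so they are bounded uniformly in $\eps$. The right-hand side is
therefore $O(\eps)$, and uniqueness follows. We never pass to the limit in the
test forms, so the question of differentiating $\Phi_t$ does not arise.

For $k=0$, duality with a mollified field is a standard route to uniqueness,
see~\cite[Proposition~8.1.7]{AGS}. The closest precedent for our argument
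is~\cite[Remark~5.3]{BDRLip}, attributed there to a discussion with
E.~Marconi. That remark avoids the decomposability bundle for $k=0$ by
composing test functions with mollified flows. Our contribution is the
observation that duality works in every degree once the test forms are measured
in Whitney's flat norm, whose good behaviour under pullbacks is
classical~\cite{Whitney,Federer}. For existence we claim no new idea: we carry
out the approximation outlined in~\cite[Remark~3.3]{BDRLip}, including the
smooth case (for which see also~\cite{BDR,FS}).

Section~\ref{sc:prelims} recalls the textbook facts that we use.
Theorem~\ref{thm:main} is proved in Sections~\ref{sc:exist}
and~\ref{sc:unique}. Section~\ref{sc:time}, which is not needed for the
theorem, recovers the well-posedness result of~\cite{BD} in the same way.

\section{Notation and preliminaries}\label{sc:prelims}

Our reference for currents is~\cite[Section~4.1]{Federer}.

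\subsection{Forms and currents}

Let $\Dscr^k(\R^d)$ be the space of smooth, compactly supported $k$-forms, and
let $\|\omega\|_\infty$ be the supremum of the comass of $\omega$. We write
$\Mbf$ for the mass, and $\Nrm_k(\R^d)$ for the space of \textbf{normal}
$k$-currents, that is, those with
\[
\Nbf(T):=\Mbf(T)+\Mbf(\partial T)<\infty .
\]
Currents need not have compact support. When $k=0$, all terms involving
$\partial T$ or forms of degree $k-1$ are omitted. The \textbf{flat norm} of a
form is
\[
\Fbf(\omega):=\max\bigl\{\|\omega\|_\infty,\|d\omega\|_\infty\bigr\}.
\]

A current of finite mass is a vector-valued measure, so it acts on continuous,
compactly supported forms. Let $v$ be a bounded continuous vector field and let
$i_v$ denote contraction with $v$. Then
$\dpr{v\wedge T,\eta}=\dpr{T,i_v\eta}$, and for $T\in\Nrm_k(\R^d)$ the
definition of the Lie derivative reads
\begin{equation}\label{eq:Lie}
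\dpr{\Lcal_vT,\omega}=-\dpr{T,i_v\,d\omega}-\dpr{\partial T,i_v\omega}.
\end{equation}
This expression is linear in $v$. Since
$\|i_v\eta\|_\infty\le\|v\|_\infty\|\eta\|_\infty$, it satisfies
\begin{equation}\label{eq:Lie_bound}
\bigl|\dpr{\Lcal_vT,\omega}\bigr|\le\|v\|_\infty\,\Nbf(T)\,\Fbf(\omega).
\end{equation}
If $v$ is smooth, then~\eqref{eq:Lie} can be written as
\begin{equation}\label{eq:Lie_dual}
\dpr{\Lcal_vT,\omega}=-\dpr{T,L_v\omega},
\qquad\text{where } L_v\omega:=i_v\,d\omega+d(i_v\omega).
\end{equation}

\subsection{Pushforwards}\label{ss:push}

All maps $\R^d\to\R^d$ in this subsection are at bounded distance from the
identity, hence proper. If $f$ is smooth, then
$\dpr{f_*T,\omega}:=\dpr{T,f^*\omega}$. Suppose that $\Lip(f)\le\Lambda$, where
$\Lambda\ge1$. We have $\|f^*\eta\|_\infty\le\Lambda^m\|\eta\|_\infty$ for
every $m$-form $\eta$, and $d(f^*\eta)=f^*d\eta$. Consequently, for
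$\omega\in\Dscr^k(\R^d)$ and $T\in\Nrm_k(\R^d)$,
\begin{equation}\label{eq:pull}
\Fbf(f^*\omega)\le\Lambda^{k+1}\,\Fbf(\omega),
\qquad
\Nbf(f_*T)\le\Lambda^k\,\Nbf(T).
\end{equation}

If $f$ is only Lipschitz, the \textbf{pushforward} of a normal current is
defined by
\begin{equation}\label{eq:push}
\dpr{f_*T,\omega}:=\lim_{j\to\infty}\dpr{(f_j)_*T,\omega},
\end{equation}
where $(f_j)$ is any sequence of smooth maps with $f_j\to f$ uniformly and
$\sup_j\Lip(f_j)<\infty$; see~\cite[4.1.14]{Federer}. We recall why this makes
sense, whether or not $T$ has compact support. For smooth $\Lambda$-Lipschitz
maps $g_0,g_1$, put $g_r:=(1-r)g_0+rg_1$. The homotopy formula for smooth forms
states that $g_1^*\omega-g_0^*\omega=K(d\omega)+d(K\omega)$, where
\[
(K\eta)(x):=\int_0^1 (Dg_r(x))^*
\bigl[i_{g_1(x)-g_0(x)}\,\eta(g_r(x))\bigr]\;\dd r .
\]
Pairing with $T$ gives
\[
\bigl|\dpr{(g_1)_*T-(g_0)_*T,\omega}\bigr|
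\le\Lambda^k\,\|g_1-g_0\|_\infty\,\Nbf(T)\,\Fbf(\omega),
\]
so the limit~\eqref{eq:push} exists and does not depend on the sequence. We
also use the classical fact that $f_*T$ is integral whenever $T$
is~\cite[4.1.24, 4.1.30]{Federer}.

\subsection{Flows of mollified fields}

Let $b$ be bounded and Lipschitz, with flow $\Phi$, and from now on set
$\Lambda:=\exp(\Lip(b))$. Let $b^\eps$ be the convolution of $b$ with a smooth
probability density supported in the ball $B_\eps(0)$. Then
\begin{equation}\label{eq:moll}
\|b^\eps\|_\infty\le\|b\|_\infty,\qquad
\Lip(b^\eps)\le\Lip(b),\qquad
\|b^\eps-b\|_\infty\le\eps\Lip(b).
\end{equation}
The flow $\Phi^\eps$ of $b^\eps$ is smooth in $(t,x)$. By~\eqref{eq:moll} and
Gr\"onwall's inequality, for $t\in[0,1]$,
\begin{equation}\label{eq:flow}
\|\Phi^\eps_t-\Id\|_\infty\le\|b\|_\infty,\qquad
\Lip(\Phi^\eps_t)\le\Lambda,\qquad
\|\Phi^\eps_t-\Phi_t\|_\infty\le\eps\Lambda .
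\end{equation}
Thus the maps $\Phi^\eps_t$ are admissible in the definition~\eqref{eq:push},
and for $\overline T\in\Nrm_k(\R^d)$,
\begin{equation}\label{eq:conv}
(\Phi^\eps_t)_*\overline T\weaksto(\Phi_t)_*\overline T
\qquad\text{as }\eps\to0 .
\end{equation}
Finally, Cartan's formula for the smooth field $b^\eps$ says that
\begin{equation}\label{eq:Cartan}
\frac{\dd}{\dd t}(\Phi^\eps_t)^*\omega
=(\Phi^\eps_t)^*(L_{b^\eps}\omega)
=L_{b^\eps}\bigl((\Phi^\eps_t)^*\omega\bigr).
\end{equation}

\subsection{The equation in integral form}

Condition~\eqref{eq:weak} says that $t\mapsto\dpr{T_t,\omega}$ has weak
derivative $-\dpr{\Lcal_bT_t,\omega}$, which is integrable
by~\eqref{eq:integrability} and~\eqref{eq:Lie_bound}. Hence a family
satisfying~\eqref{eq:integrability} solves~\eqref{eq:IVP} if and only if
\begin{equation}\label{eq:integral}
\dpr{T_s,\omega}=\dpr{\overline T,\omega}
-\int_0^s\dpr{\Lcal_bT_t,\omega}\;\dd t
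\qquad\text{for all }s\in(0,1),\ \omega\in\Dscr^k(\R^d).
\end{equation}

\section{Existence of solutions}\label{sc:exist}

In this section and the next, $b$ and $\overline T$ are as in
Theorem~\ref{thm:main}.

\begin{proposition}[Existence]\label{prop:exist}
The currents $T_t:=(\Phi_t)_*\overline T$ are normal and
solve~\eqref{eq:IVP}.
\end{proposition}

\begin{proof}
Put $T^\eps_t:=(\Phi^\eps_t)_*\overline T$. By~\eqref{eq:pull}
and~\eqref{eq:flow} we have $\Nbf(T^\eps_t)\le\Lambda^k\Nbf(\overline T)$.
By~\eqref{eq:conv} and the lower semicontinuity of mass, $T_t$ obeys the same
bound, which gives~\eqref{eq:integrability}. Moreover, since the masses are
bounded, $T^\eps_t\weaksto T_t$ and $\partial T^\eps_t\weaksto\partial T_t$ as
measures.

Fix $\omega\in\Dscr^k(\R^d)$. From~\eqref{eq:Cartan} and~\eqref{eq:Lie_dual},
\begin{equation}\label{eq:approx}
\dpr{T^\eps_s-\overline T,\omega}
=\int_0^s\dpr{\overline T,(\Phi^\eps_t)^*(L_{b^\eps}\omega)}\;\dd t
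=-\int_0^s\dpr{\Lcal_{b^\eps}T^\eps_t,\omega}\;\dd t .
\end{equation}
By~\eqref{eq:Lie_bound}, the last integrand is bounded uniformly in $t$ and
$\eps$, and it differs from $\dpr{\Lcal_bT^\eps_t,\omega}$ by $O(\eps)$. The
forms $i_b\,d\omega$ and $i_b\omega$ are continuous and compactly supported,
so~\eqref{eq:Lie} shows that
$\dpr{\Lcal_bT^\eps_t,\omega}\to\dpr{\Lcal_bT_t,\omega}$ for every $t$.
Dominated convergence in~\eqref{eq:approx} now yields~\eqref{eq:integral}.
\end{proof}

\section{Uniqueness of solutions}\label{sc:unique}

We first check that the test form in~\eqref{eq:integral} may depend on time. A
dot denotes the time derivative.

\begin{lemma}\label{lem:product}
Let $(T_t)$ solve~\eqref{eq:IVP} and let $s\in(0,1)$. Let
$(\omega_t)_{t\in[0,s]}$ be $k$-forms that are smooth in $(t,x)$ and supported
in a common compact set. Then
\[
\dpr{T_s,\omega_s}-\dpr{\overline T,\omega_0}
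=\int_0^s\dpr{T_t,\dot\omega_t}-\dpr{\Lcal_bT_t,\omega_t}\;\dd t .
\]
\end{lemma}

\begin{proof}
The function $(t,r)\mapsto\dpr{\Lcal_bT_t,\dot\omega_r}$ is measurable in $t$,
continuous in $r$, and bounded by a constant times $\Nbf(T_t)$. It is therefore
integrable on $(0,s)^2$. Apply~\eqref{eq:integral} at time $r$ to the form
$\dot\omega_r$, integrate in $r$, and use Fubini's theorem:
\begin{align*}
\int_0^s\dpr{T_r,\dot\omega_r}\;\dd r
&=\dpr{\overline T,\omega_s-\omega_0}
 -\int_0^s\int_t^s\dpr{\Lcal_bT_t,\dot\omega_r}\;\dd r\,\dd t\\
&=\dpr{\overline T,\omega_s-\omega_0}
 -\int_0^s\dpr{\Lcal_bT_t,\omega_s-\omega_t}\;\dd t\\
&=\dpr{T_s,\omega_s}-\dpr{\overline T,\omega_0}
 +\int_0^s\dpr{\Lcal_bT_t,\omega_t}\;\dd t .
\end{align*}
The last step is~\eqref{eq:integral} for the fixed form $\omega_s$.
\end{proof}

\begin{proposition}[Uniqueness]\label{prop:unique}
If $(T_t)$ solves~\eqref{eq:IVP}, then $T_s=(\Phi_s)_*\overline T$ for every
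$s\in(0,1)$.
\end{proposition}

\begin{proof}
Fix $s\in(0,1)$, $\omega\in\Dscr^k(\R^d)$ and $\eps>0$, and set
\[
\omega_t:=(\Phi^\eps_{s-t})^*\omega,\qquad t\in[0,s].
\]
These forms are smooth in $(t,x)$. By~\eqref{eq:flow} and~\eqref{eq:pull}, they
are supported within distance $\|b\|_\infty$ of the support of $\omega$, and
$\Fbf(\omega_t)\le\Lambda^{k+1}\Fbf(\omega)$. By~\eqref{eq:Cartan} we have
$\dot\omega_t=-L_{b^\eps}\omega_t$, so~\eqref{eq:Lie_dual} gives
\[
\dpr{T_t,\dot\omega_t}=\dpr{\Lcal_{b^\eps}T_t,\omega_t}.
\]
Since $\omega_s=\omega$ and $\omega_0=(\Phi^\eps_s)^*\omega$,
Lemma~\ref{lem:product} becomes
\[
\dpr{T_s-(\Phi^\eps_s)_*\overline T,\omega}
=\int_0^s\dpr{\Lcal_{b^\eps-b}\,T_t,\omega_t}\;\dd t .
\]
Applying~\eqref{eq:Lie_bound} with $v=b^\eps-b$, we obtain
\begin{equation}\label{eq:error}
\bigl|\dpr{T_s-(\Phi^\eps_s)_*\overline T,\omega}\bigr|
\le\Lambda^{k+1}\,\Fbf(\omega)\int_0^s\|b^\eps-b\|_\infty\,\Nbf(T_t)\;\dd t .
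\end{equation}
As $\eps\to0$, the right-hand side tends to zero by~\eqref{eq:moll}
and~\eqref{eq:integrability}. In view of~\eqref{eq:conv}, this proves that
$\dpr{T_s,\omega}=\dpr{(\Phi_s)_*\overline T,\omega}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:exist} and~\ref{prop:unique} give existence, uniqueness
and the formula for $T_t$. The last assertion holds because Lipschitz
pushforwards preserve integral currents (Section~\ref{ss:push}).
\end{proof}

\begin{remark}
The uniqueness proof uses the normality of $T_t$ only for almost every $t$. So
one need not know in advance that the continuous representative of a weak
solution is normal at every time.
\end{remark}

\section{Time-dependent vector fields}\label{sc:time}

The argument does not depend on $b$ being autonomous. Let
$b\colon[0,1]\times\R^d\to\R^d$ be a Borel vector field such that
\begin{equation}\label{eq:L}
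\int_0^1\|b_t\|_\infty+\Lip(b_t)\;\dd t<\infty,
\end{equation}
and let $\Phi_{s,t}$ be its flow from time $t$ to time $s$. We define solutions
of~\eqref{eq:IVP} as before, with $\Lcal_{b_t}$ in place of $\Lcal_b$ and
with~\eqref{eq:integrability} replaced by
\begin{equation}\label{eq:integrability2}
\int_0^1\bigl(1+\|b_t\|_\infty\bigr)\,\Nbf(T_t)\;\dd t<\infty .
\end{equation}
The following was proved in~\cite{BD} in the class of solutions for which
$\Nbf(T_t)$ is bounded.

\begin{proposition}
Assume~\eqref{eq:L} and let $\overline T\in\Nrm_k(\R^d)$. Then
$T_t=(\Phi_{t,0})_*\overline T$ is the unique solution of~\eqref{eq:IVP}.
\end{proposition}

\begin{proof}
Mollify $b$ in space only, so that~\eqref{eq:moll} holds for almost every time,
and put $\Lambda:=\exp\int_0^1\Lip(b_t)\,\dd t$. Gr\"onwall's inequality
gives~\eqref{eq:flow} for $\Phi^\eps_{s,t}$, with
$\int_0^1\|b_t\|_\infty\,\dd t$ in the first bound. Hence~\eqref{eq:conv} holds
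for $\Phi^\eps_{t,0}$.

For fixed $\eps$, each spatial derivative of $b^\eps_t$ is bounded by a
constant times $\|b_t\|_\infty$. Thus $\Phi^\eps_{s,t}$ is smooth in space, and
each of its spatial derivatives is uniformly bounded and absolutely continuous
in $s$ and in $t$. Cartan's formula takes the integrated form
\begin{equation}\label{eq:Cartan2}
(\Phi^\eps_{s,t})^*\omega-\omega
=\int_t^s(\Phi^\eps_{r,t})^*(L_{b^\eps_r}\omega)\;\dd r
=\int_t^sL_{b^\eps_r}\bigl((\Phi^\eps_{s,r})^*\omega\bigr)\;\dd r .
\end{equation}

\medskip\noindent\textit{Existence.}
The first equality in~\eqref{eq:Cartan2} gives~\eqref{eq:approx} for
$T^\eps_t:=(\Phi^\eps_{t,0})_*\overline T$. We pass to the limit as in
Proposition~\ref{prop:exist}, now with the integrable majorant
$\Lambda^k\Nbf(\overline T)\Fbf(\omega)\|b_t\|_\infty$. The bound
$\Nbf(T_t)\le\Lambda^k\Nbf(\overline T)$ gives~\eqref{eq:integrability2}.

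\medskip\noindent\textit{Uniqueness.}
Let $(T_t)$ be any solution. Put $\omega_t:=(\Phi^\eps_{s,t})^*\omega$ and
$\dot\omega_t:=-L_{b^\eps_t}\omega_t$. These forms have a common compact
support, and $\|\dot\omega_r\|_{\Crm^1}\le C\|b_r\|_\infty$ with $C$
independent of $r$. By~\eqref{eq:Cartan2},
$\omega_s-\omega_t=\int_t^s\dot\omega_r\,\dd r$ as a Bochner integral in
$\Crm^1$. The computation in Lemma~\ref{lem:product} remains valid, because
$|\langle\Lcal_{b_t}T_t,\dot\omega_r\rangle|$ is at most a constant times the
integrable function $\|b_r\|_\infty\|b_t\|_\infty\Nbf(T_t)$. We therefore
obtain~\eqref{eq:error} with the integrand
\[
\|b^\eps_t-b_t\|_\infty\,\Nbf(T_t)
\le\min\bigl\{\eps\Lip(b_t),\,2\|b_t\|_\infty\bigr\}\,\Nbf(T_t).
\]
Its integral tends to zero by~\eqref{eq:integrability2} and dominated
convergence. Hence $T_s=(\Phi_{s,0})_*\overline T$.
\end{proof}

\begin{thebibliography}{9}

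\bibitem{AM}
G.~Alberti and A.~Marchese,
\emph{On the differentiability of Lipschitz functions with respect to measures
in the Euclidean space},
Geom. Funct. Anal. \textbf{26} (2016), 1--66.

\bibitem{AGS}
L.~Ambrosio, N.~Gigli and G.~Savar\'e,
\emph{Gradient Flows in Metric Spaces and in the Space of Probability
Measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{BD}
P.~Bonicatto and G.~Del Nin,
\emph{Well-posedness of the transport of normal currents by time-dependent
vector fields}, arXiv:2504.15974 (2025).

\bibitem{BDRLip}
P.~Bonicatto, G.~Del Nin and F.~Rindler,
\emph{Existence and uniqueness for the transport of currents by Lipschitz
vector fields}, J. Funct. Anal. \textbf{286} (2024), 110315.
Statement numbers refer to arXiv:2303.03218.

\bibitem{BDR}
P.~Bonicatto, G.~Del Nin and F.~Rindler,
\emph{Transport of currents and geometric Rademacher-type theorems},
Trans. Amer. Math. Soc. \textbf{378} (2025), 4011--4075.

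\bibitem{DFLM}
G.~Del Nin, D.~Faraco, S.~Lindberg and F.~Mengual,
\emph{Turbulent dynamos on bounded domains and their generalization to the
geometric transport equation}, arXiv:2605.20451 (2026).

\bibitem{FS}
L.~Falach and R.~Segev,
\emph{Reynolds transport theorem for smooth deformations of currents on
manifolds}, arXiv:1312.7671 (2013).

\bibitem{Federer}
H.~Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{Whitney}
H.~Whitney, \emph{Geometric Integration Theory}, Princeton University Press,
1957.

\end{thebibliography}

\end{document}
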